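\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{const}[theorem]{Construction}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Short proofs for spreading and expander triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bl\'azsik and Nagy constructed Steiner triple systems that are almost perfect
expanders, and bounded the minimum size of spreading and of weakly spreading
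linear triple systems. We give short proofs of all three of their main
theorems. The only outside result we need is the Cauchy--Davenport theorem,
and it is used only for expansion.

The simpler arguments also give better bounds. A spreading system on $n$
vertices has at least $n(n-2)/9$ triples, and $(n^2-4)/8$ triples suffice
whenever $n\equiv 6\pmod 8$. For weakly spreading systems, $2n+O(\sqrt n)$
triples suffice.
\end{abstract}

\section{Introduction}

A \emph{linear triple system} $\F$ on a vertex set $V$ is a family of
$3$-subsets of $V$, called triples, any two of which share at most one vertex.
A pair of vertices is \emph{covered} if some triple contains it. When all pairs
are covered and $|V|=n$, we have a Steiner triple system $\STS(n)$. Kirkman
\cite{Kirk} showed that these exist precisely for $n\equiv 1,3\pmod 6$, and
Doyen \cite{Doyen} found one without nontrivial subsystems for each such $n$.
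Bl\'azsik and Nagy \cite{BN} studied two quantitative versions of being
subsystem-free, based on the following notions.

\begin{defn}[Neighbours and closure]
For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ that form a
triple with two vertices of $S$. We call $S$ \emph{closed} if
$N(S)=\emptyset$, and write $\cl(S)$ for the smallest closed set containing $S$.
\end{defn}

\begin{defn}[Spreading properties]
A set is \emph{nontrivial} if it has at least three vertices and is not a
triple. The system $\F$ is \emph{spreading} if $\cl(S)=V$ for all nontrivial
$S$, that is, if no proper subset of $V$ is both nontrivial and closed. A
system with at least two triples is \emph{weakly spreading} if
$\cl(T\cup T')=V$ for any two distinct triples $T,T'$.
\end{defn}

Let $\xi_{sp}(n)$ and $\xi_{wsp}(n)$ be the least number of triples in a
spreading and in a weakly spreading linear triple system on $n$ vertices,
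respectively. The questions of \cite{BN} are how large $N(S)$ can be forced to
be in a Steiner triple system, and how small these two functions are. Later
work \cite{NSz,Burn} concerns sets whose closure is a whole Steiner triple
system. We know of no other proofs of the three theorems of \cite{BN}, which we
now state, the last two in stronger form.

\begin{theorem}[Bl\'azsik and Nagy]\label{expander}
For every odd prime $p$ there is an $\STS(3p)$ in which $|N(S)|\ge |S|-3$ for
all vertex sets $S$ with $|S|\le 3p/2$.
\end{theorem}

The original proof combines the Cauchy--Davenport theorem with the theorem of
Dias da Silva and Hamidoune \cite{DH} on restricted sumsets, and then averages
and rounds the resulting inequalities. We use the same triple system, but need
neither \cite{DH} nor the averaging and rounding.

\begin{theorem}\label{spreading}
Every spreading linear triple system on $n\ge5$ vertices has at least
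$n(n-2)/9$ triples. If $n\equiv 6\pmod 8$, then $\xi_{sp}(n)\le (n^2-4)/8$.
\end{theorem}

Thus $\xi_{sp}(n)>0.1103n^2$ for $n\ge 274$, and
$\xi_{sp}(n)<\frac18n^2<\frac5{36}n^2$ for infinitely many $n$. This contains
the second theorem of \cite{BN}. (The lower bound there is asymptotic too: its
proof has an $O(n)$ error term, and two intersecting triples violate it for
$n=5$.) In \cite{BN} the lower bound comes from an optimisation over weighted
bipartite graphs, and the upper bound from a construction with five kinds of
triples, verified by a case analysis in an appendix. Here the lower bound comes
from one inequality between degrees. The construction is given by a single
rule, needs no primes, and is verified with one counting identity.

\begin{theorem}\label{weaklysp}
We have $\xi_{wsp}(n)\ge n-3$ for $n\ne6$, and $\xi_{wsp}(n)<2n+\sqrt{2n}$ for
$n\ge14$.
\end{theorem}

The exception at $n=6$ is due to two disjoint triples. The upper bound of
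\cite{BN} is $\frac83n+o(n)$, and its proof appeals to a theorem on gaps
between primes. We follow the same reduction to Theorem~\ref{spreading}, and
the new construction makes that appeal unnecessary.

Section 2 contains the proof of Theorem~\ref{expander}. In Section 3 we prove
Theorems~\ref{spreading} and~\ref{weaklysp}, beginning with the lower bounds.
Section 4 gives a further improvement of the lower bound on $\xi_{sp}(n)$ and
an open problem.

\section{Expander property of Steiner triple systems}

We recall the one theorem that we use, and the classical construction of Bose.

\begin{theorem}[Cauchy--Davenport, see \cite{Dav}]\label{CD}
If $p$ is prime and $A,B\subseteq\Z_p$ are nonempty, then
$|A+B|\ge\min\{p,\ |A|+|B|-1\}$.
\end{theorem}

\begin{const}[Bose \cite{Bose}]\label{Bose}
Let $p$ be an odd prime. On $\Z_p\times\Z_3$ take the triples
$$\{(x,0),(x,1),(x,2)\}\qquad\text{and}\qquad
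\Big\{(x,i),\ (y,i),\ \Big(\frac{x+y}{2},\,i+1\Big)\Big\}\quad(x\ne y).$$
They form an $\STS(3p)$. We call $\Z_p\times\{i\}$ its $i$-th \emph{level}.
\end{const}

Fix a vertex set $S$. Let $S_i$ and $S_i^*$ be the parts of $S$ and of
$S\cup N(S)$ on level $i$, regarded as subsets of $\Z_p$, and let $s_i$ and
$s_i^*$ be their sizes.

\begin{lemma}\label{levels}
The following hold for every $i\in\Z_3$.
\begin{enumerate}[(a)]
\item If $s_i>0$, then $s_i^*\ge\min\{p,\ s_i+s_{i+1}-1\}$.
\item We have $s_{i+1}^*\ge s_i-1$. If $s_i>\frac{p+1}2$, then $s_{i+1}^*=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is trivial if $s_{i+1}=0$. Otherwise let $x\in S_i$ and
$z\in S_{i+1}$. Then $2z-x\in S_i^*$, since either $2z-x=x$ or
$\{(x,i),(2z-x,i),(z,i+1)\}$ is a triple. Apply Theorem~\ref{CD} to
$\{2z:z\in S_{i+1}\}$ and $-S_i$.

(b) The midpoint of any two distinct elements of $S_i$ lies in $S_{i+1}^*$.
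Fixing one of the two gives $s_i-1$ different midpoints. Moreover, for any $z$
the set $\Z_p\setminus\{z\}$ splits into $\frac{p-1}2$ pairs with midpoint $z$,
and $S_i$ contains one of these pairs if $s_i>\frac{p+1}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expander}]
Let $m=|S|$, where $0<m\le\frac{3p-1}2$. We must show that
$s_0^*+s_1^*+s_2^*\ge 2m-3$. We are free to rotate the levels.

Suppose first that $s_i+s_{i+1}\le p+1$ for all $i$. If every $s_i$ is
positive, we add up the three inequalities (a) and are done. If not, we may
assume $s_2=0<s_0$. Then (a) and (b) give
$$s_0^*+s_1^*+s_2^*\ge(s_0+s_1-1)+(s_0-1)+(s_1-1)=2m-3.$$

Suppose now that $s_0+s_1\ge p+2$, so that $s_0,s_1>0$. By (a) we have
$s_0^*=p$, and by (b) one of $s_1^*,s_2^*$ equals $p$ as well. Let $s_j^*$ be
the other one. It suffices to prove $s_j^*\ge 2m-2p-1$, and we may assume
$s_j^*<p$. Then $s_{j-1}\le\frac{p+1}2$ by (b), whence $m+s_{j-1}\le 2p$. If
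$s_j>0$, then (a) yields
$$s_j^*\ge m-s_{j-1}-1\ge 2m-2p-1.$$
If $s_j=0$, then $j=2$ and $m=s_0+s_1$. For $x\in S_0\cap S_1$ and $y\in S_1$
we have $\frac{x+y}2\in S_2^*$, by a triple of the first kind if $x=y$ and of
the second kind otherwise. Since $|S_0\cap S_1|\ge m-p>0$, Theorem~\ref{CD}
yields
$$s_2^*\ge (m-p)+s_1-1=2m-p-s_0-1\ge 2m-2p-1.\qedhere$$
\end{proof}

\section{Spreading linear triple systems}

\subsection{Lower bounds}

Let $\F$ be a spreading system on $n\ge 5$ vertices, and let $H$ be the graph
of its uncovered pairs. Write $\Gamma(v)$ for the neighbourhood of $v$ in $H$
and $d(v)=|\Gamma(v)|$. As in \cite{BN}, the starting point is the absence of
nontrivial closed sets of size $3$ and $4$.

\begin{obs}\label{local}
Any two vertices $x,y\in\Gamma(v)$ lie in a triple, and the third vertex of
this triple is not in $\Gamma(v)$.
\end{obs}

\begin{proof}
If $xy$ were uncovered, then $\{v,x,y\}$ would be closed. If a triple $T$ were
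contained in $\Gamma(v)$, then $T\cup\{v\}$ would be closed. Both sets are
nontrivial and smaller than $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spreading}, lower bound]
Let $u\in\Gamma(v)$. By Observation~\ref{local}, $u$ is joined to the other
$d(v)-1$ vertices of $\Gamma(v)$ by $d(v)-1$ different triples. The total
number of triples through $u$ is $\frac12(n-1-d(u))$, so
$$d(u)+2d(v)\le n+1.$$
We finish as in the standard proof of Mantel's theorem. Put $D=\sum_v d(v)$ and
sum over the $D$ ordered pairs $(u,v)$ with $u\in\Gamma(v)$. By the
Cauchy--Schwarz inequality,
$$\frac{3D^2}{n}\le 3\sum_v d(v)^2\le (n+1)D.$$
Hence $D\le n(n+1)/3$, and $|\F|=\frac16\big(n(n-1)-D\big)\ge n(n-2)/9$.
\end{proof}

For completeness we include the next argument, which is that of \cite{BN}.

\begin{proof}[Proof of Theorem \ref{weaklysp}, lower bound]
There are at least two triples, so we may assume $n\ge7$. Some two triples
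intersect, as otherwise the union of any two would be a closed set of size $6$.
Starting from their five vertices, we reach $V$ by adding one neighbour at a
time. Each step uses a new triple, so there are at least $2+(n-5)$ triples.
\end{proof}

\subsection{Upper bounds}

Our construction is a variant of Construction~\ref{Bose} with four levels
instead of three, so that pairs from opposite levels stay uncovered. Its
building block is classical \cite{CR}: take a $1$-factorisation of a complete
graph, and extend all pairs of each $1$-factor by a common new vertex. The same
device produces the ``black triples'' of \cite{BN}.

\begin{const}\label{four}
Let $q$ be an odd positive integer and $V=\Z_{4q}\cup\{\infty_0,\infty_1\}$,
where the index of $\infty$ is read modulo $2$. For $i\in\Z_4$ put
$$X_i=\{x\in\Z_{4q}: x\equiv i \pmod 4\},\qquad Y_i=X_i\cup\{\infty_i\}.$$
For $x\in X_i$, let $M_x$ consist of $\{x,\infty_i\}$ and of all pairs
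$\{y,z\}$ of distinct elements of $X_i$ with $y+z=2x$. The triples are
$$\F_q=\big\{e\cup\{x+1\}\ :\ x\in\Z_{4q},\ e\in M_x\big\}.$$
\end{const}

As $q$ is odd, any two elements of $X_i$ have a unique midpoint in $X_i$.
Therefore the sets $M_x$ with $x\in X_i$ are perfect matchings of $Y_i$ that
partition the pairs of $Y_i$. The corresponding triples cover, once each, the
pairs inside $Y_i$ and the pairs between $Y_i$ and $X_{i+1}$. No pair arises
for two values of $i$, so $\F_q$ is linear. It has $n=4q+2$ vertices and
$$4q\cdot\frac{q+1}2=\frac{n^2-4}{8}$$
triples. The $2q^2$ pairs between $X_0$ and $X_2$ and between $X_1$ and $X_3$
are uncovered. The map $x\mapsto x+1$, $\infty_i\mapsto\infty_{i+1}$ is an
automorphism. The upper bound of Theorem~\ref{spreading} now follows from the
next statement.

\begin{prop}\label{spreads}
The system $\F_q$ is spreading.
\end{prop}

\begin{proof}
Let $W$ be a closed set with $|W|\ge3$. We show that $W$ is $V$ or a triple.
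The triples through a vertex $y\in Y_i$ match $Y_i\setminus\{y\}$ bijectively
with $X_{i+1}$. If $y\in W$, then $W$ contains both or neither of two matched
vertices. Hence
\begin{equation}\label{key}
|W\cap X_{i+1}|=|W\cap Y_i|-1\qquad\text{whenever } W\cap Y_i\ne\emptyset.
\end{equation}

Suppose that $W$ meets every $Y_i$. Adding the four equations \eqref{key} gives
$2\,|W\cap\{\infty_0,\infty_1\}|=4$, so $W$ contains both $\infty_0$ and
$\infty_1$. It also contains an element of $\Z_{4q}$. Since
$\{x,\infty_i,x+1\}$ is a triple for each $x\in X_i$, we get $W=V$.

Otherwise we may assume by symmetry that $W$ misses $Y_0$. Then
$W\subseteq Y_1\cup X_2\cup X_3$ and $W\cap Y_2=W\cap X_2$. Let $r,s,t$ be the
numbers of vertices of $W$ in $Y_1,X_2,X_3$. By \eqref{key} with $i=3$ and then
with $i=2$, we have $t\le1$ and $s\le2$. Also $r\le2$, because three vertices
of $Y_1$ span pairs from three different matchings and would force $s\ge3$. Now
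\eqref{key} leaves the following possibilities.
\begin{itemize}
\item If $r=2$, then $s=1$ and $t=0$.
\item If $r=1$, then $s=0$, contrary to $|W|\ge3$.
\item If $r=0$, then $|W|\ge3$ gives $s=2$ and $t=1$.
\end{itemize}
In the first and last case $W$ is a closed $3$-set containing a covered pair,
so it is a triple.
\end{proof}

We pass to weakly spreading systems exactly as in \cite{BN}.

\begin{const}[Crowning, \cite{BN}]\label{crown}
Given a spreading system $\F$, choose some of its uncovered pairs. For each
chosen pair $xy$, add a new vertex $v_{xy}$ and the triple $\{x,y,v_{xy}\}$.
\end{const}

\begin{proof}[Proof of Theorem \ref{weaklysp}, upper bound]
The result of Construction~\ref{crown} is linear. In any two of its triples,
the old vertices number at least three, and they either number at least five or
include a pair not covered by $\F$. So they form a nontrivial set of $\F$.
Their closure contains all old vertices, and hence all new ones. Thus the
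crowned system is weakly spreading.

Given $n\ge14$, let $q$ be the least odd positive integer with
$n\le 2(q+1)^2$. Then $q\ge3$ and $2(q-1)^2<n$. It follows that $4q+2\le n$
(for $q=3$ this is the assumption $n\ge 14$). Since $n-(4q+2)\le2q^2$, we can
crown exactly $n-(4q+2)$ pairs of $\F_q$. We obtain a system on $n$ vertices
whose size is
$$2q(q+1)+n-(4q+2)<n+2(q-1)^2+2(q-1)<2n+\sqrt{2n}.\qedhere$$
\end{proof}

\section{Further results and open problems}

The lower bound of Theorem~\ref{spreading} uses only closed sets of size $3$
and $4$. It is noted in \cite{BN} that sets of size $5$ impose one more
condition. Using it narrows the gap between $\frac19$ and $\frac18$.

\begin{prop}\label{better}
Every spreading linear triple system on $n\ge6$ vertices has at least
$\frac5{42}n(n-2)$ triples.
\end{prop}

\begin{proof}
We keep the notation of Section 3.1 and put $Q=\sum_v d(v)^2$. A \emph{bowtie}
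is a pair of triples with a common vertex, its \emph{centre}. The edges of $H$
inside a bowtie lie in the $4$-cycle of pairs joining its two sides. They do
not fill this cycle, or else the five vertices would form a closed set. So a
bowtie spanning $e$ edges of $H$ spans at most $\frac23e$ paths of length two.

By Observation~\ref{local}, every path $xvy$ of $H$ lies in a bowtie, centred
at the third vertex of the triple through $x$ and $y$. An edge $uv$ of $H$ lies
in one bowtie for each centre outside $\Gamma(u)\cup\Gamma(v)$, and in no
other. As $H$ is triangle-free, there are $n-d(u)-d(v)$ such centres. Therefore
$$\frac{Q-D}2=\sum_v\binom{d(v)}2\le\frac23\sum_{uv\in E(H)}\big(n-d(u)-d(v)\big)
=\frac23\Big(\frac{nD}2-Q\Big).$$
This means $7Q\le(2n+3)D$. Since $Q\ge D^2/n$, we get $D\le n(2n+3)/7$, and the
claim follows from $6|\F|=n(n-1)-D$.
\end{proof}

For $n\equiv6\pmod8$, the ratio $\xi_{sp}(n)/n^2$ thus lies between
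$\frac5{42}-o(1)\approx0.119$ and $\frac18=0.125$.

\begin{problem}
Is Construction~\ref{four} asymptotically optimal? That is, does every
spreading linear triple system on $n$ vertices have at least
$(\frac18-o(1))n^2$ triples?
\end{problem}

\end{document}
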